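\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath}
\usepackage{iopams}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\vg}{\sigma^2_{\mathrm{GUE}}}

\begin{document}

\title[Sharp bound on waiting times for free fermions]{Sharp lower bound on the fluctuations of waiting times between quantum jumps in quadratic fermionic Lindblad dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum jumps of an open Fermi system can be more regular than a Poisson process. We determine how regular they can be when the Hamiltonian is quadratic and the Lindblad operators are linear. In the stationary state the waiting time, in units of its mean, dominates the level spacing of the Gaussian unitary ensemble in convex order. Its relative variance therefore exceeds $\vg=0.17999\ldots$. This holds for any number of modes and channels, with or without pairing, and for any choice of monitored jumps. The bound is sharp: the infimum of the relative variance over systems of $M$ modes is $\vg+e^{-\Theta(\sqrt M)}$. We construct model systems that approach the bound at this rate.
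\end{abstract}

\maketitle

The distribution of waiting times resolves the dynamics of an open quantum system on the scale of single quantum jumps \cite{brandes}. Kosov \cite{kosov} expressed it through the Lindblad operators of a general Kossakowski-Lindblad (KL) master equation and evaluated it for one fermionic level. Landi \cite{landi} obtained closed formulas for free-fermion chains of any length with all jumps monitored. These formulas give the distribution for a given system, but do not tell which distributions can occur. For a process that resets to one of its $d$ states after each event, the relative variance of the waiting time is at least $1/d$ classically \cite{aldous}, while quantum dynamics allows it to fall almost as $d^{-2}$ and no faster \cite{woods,yang}. Free fermions appear to behave differently. A fully open point contact produces the spacing statistics of the Gaussian unitary ensemble (GUE) \cite{albert,haack,dasenbrook}. Meier et al.\ \cite{meier} recently found Wigner-Dyson waiting times again in Lindblad chains optimised for low noise. To our knowledge it has remained open whether another spectrum, interference between channels or pairing could do better. In this paper we prove that they cannot, and we find how fast the GUE limit can be approached with the size of the system. The proof rests on three determinant inequalities, one for each of these three resources.

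Let us consider $M$ fermionic modes that obey the KL equation
\begin{equation}
\dot\rho=\mathcal L\rho=-i[H,\rho]+\sum_{\alpha=1}^N\left(2A_\alpha\rho A_\alpha^\dag-[A_\alpha^\dag A_\alpha,\rho]_+\right).
\label{kl}
\end{equation}
In terms of $2M$ Hermitian Majorana operators with $[c_k,c_l]_+=\delta_{kl}$, we take
\begin{equation}
H=\frac12\sum_{kl}h_{kl}c_kc_l,\qquad A_\alpha=\sum_kV_{\alpha k}c_k,
\label{quadratic}
\end{equation}
where $h=h^\dag=-h^T$ and $V$ is any complex matrix. This covers gain, loss and pairing. Density matrices commute with the fermion parity. With a bar for complex conjugation, define
\begin{equation}
W=\begin{pmatrix}V\\ \bar V\end{pmatrix},\qquad Z=ih+W^\dag W .
\end{equation}
We assume that all eigenvalues of $Z$ have positive real part. Any other eigenvector of $Z$ would be annihilated by $W$ and be an eigenvector of $h$, so it would describe a decoupled mode. Under this assumption (\ref{kl}) has a unique stationary state \cite{prosen}, denoted from now on by $\rho$.

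The jumps $\alpha=1,\ldots,m$ are monitored and the others are hidden. An inefficient detector is included by splitting a Lindblad operator into a monitored and a hidden multiple of itself. The monitored jump superoperator and the mean rate are
\begin{equation}
JX=2\sum_{\alpha=1}^mA_\alpha XA_\alpha^\dag,\qquad I=\mathrm{Tr}\,J\rho ,
\end{equation}
and we assume $I>0$. The distribution of waiting times between consecutive monitored jumps is
\begin{equation}
w(\tau)=I^{-1}\,\mathrm{Tr}\,Je^{(\mathcal L-J)\tau}J\rho .
\label{w}
\end{equation}
For $m=N$ it equals $I^{-1}\sum_{\alpha\beta}w_{\beta\alpha}p_\alpha$ in the notation of \cite{kosov}. The number $\nu_t$ of monitored jumps in a time $t$ has the generating function
\begin{equation}
G(z,t)=\av{z^{\nu_t}}=\mathrm{Tr}\,e^{(\mathcal L-\xi J)t}\rho,\qquad \xi=1-z .
\end{equation}
The probability of no jump is $\Pi(t)=G(0,t)$. Since $\mathcal L\rho=0$ and $\mathrm{Tr}\,\mathcal LX=0$, we have $\Pi(0)=1$, $\Pi'(0)=-I$ and $\Pi''=Iw$.

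The function $\Pi$ decays to zero. Otherwise the time averages of $e^{(\mathcal L-J)t}\rho$ would have a limit point $X\ge0$, $X\ne0$, with $(\mathcal L-J)X=0$. Taking the trace gives $JX=0$, hence $X\propto\rho$, which contradicts $I>0$. The decay is exponential because the dimension is finite. Thus $w$ is normalised, its mean is $1/I$, and
\begin{equation}
\Pi(s/I)=\av{(I\tau-s)_+},\qquad
\CV^2\equiv\frac{\mathrm{Var}\,\tau}{\av\tau^2}=2I\int_0^\infty\Pi(t)\,dt-1 ,
\label{idle}
\end{equation}
where $x_+=\max(x,0)$.

We compare these quantities with their GUE counterparts \cite{mehta}. Let $\mathcal S_s$ be the operator on $L^2[0,s]$ with kernel $\sin\pi(x-y)/\pi(x-y)$, and put
\begin{equation}
E(z,s)=\det(1-\xi\mathcal S_s),\qquad E(s)=E(0,s).
\end{equation}
The GUE (Gaudin) spacing density is $p(s)=E''(s)$. It has mean one, satisfies $E(s)=\int(x-s)_+\,p(x)\,dx$, and has variance \cite{bornemann}
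\begin{equation}
\vg=2\int_0^\infty E(s)\,ds-1=0.17999\ldots .
\end{equation}

We first represent the jumps as fermions emitted into the environment, using repeated interactions \cite{attal}. Divide time into bins of length $\delta$. In each bin the system meets $N$ fresh, empty fermionic modes $e_\alpha$ and evolves with
\begin{equation}
U=\exp\Big[-i\delta H+\sqrt{2\delta}\sum_\alpha(e_\alpha^\dag A_\alpha-A_\alpha^\dag e_\alpha)\Big].
\end{equation}
Give each fermion found in $e_1,\ldots,e_m$ the weight $z$ and trace out the bin. Expanding $U$ shows that the resulting map on the system is $1+\delta(\mathcal L-\xi J)+O(\delta^2)$. In the Heisenberg picture, $U$ acts on the columns $c$ and $\eta=(e,e^\dag)$ by the matrix
\begin{equation}
\begin{pmatrix}\mathsf A&\mathsf B\\ \mathsf C&\mathsf D\end{pmatrix}
=\exp\begin{pmatrix}-i\delta h&-\sqrt{2\delta}\,W^\dag\\ \sqrt{2\delta}\,W&0\end{pmatrix}.
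\label{step}
\end{equation}
Here $\mathsf A=1-\delta Z+O(\delta^2)$ has spectral radius below one for small $\delta$. We may therefore start the interactions in the remote past. The system is then in a state that is invariant under the map with $z=1$. Every limit point of this state as $\delta\to0$ is annihilated by $\mathcal L$, so the state tends to $\rho$. Consequently the generating function of the number of monitored fermions in $n=t/\delta$ bins tends to $G(z,t)$.

The outgoing operators of bin $r$ are
\begin{equation}
\eta_r'=\mathsf D\eta_r+\sum_{k\ge1}\mathsf C\mathsf A^{k-1}\mathsf B\,\eta_{r-k}.
\end{equation}
They are linear in operators that act on the vacuum, so they obey Wick's theorem. Let $v_k$ be the $m\times N$ matrix that multiplies $e^\dag_{r-k}$ in the monitored components of $e_r'$. For a scalar or matrix function $g$ on the circle we write
\begin{equation}
[T_n(g)]_{rr'}=\int_{-\pi}^{\pi}g(\theta)e^{-i(r-r')\theta}\frac{d\theta}{2\pi},\qquad D_n(g)=\det T_n(g),
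\end{equation}
with $0\le r,r'<n$ and $D_0=1$. Denote the $nm$ monitored outgoing modes by $d_i$. Their correlation matrix $Q_{ij}=\av{d_j^\dag d_i}$ is
\begin{equation}
Q=T_n(F_\delta),\qquad F_\delta=vv^\dag,\qquad v(\theta)=\sum_{k\ge0}v_ke^{ik\theta}.
\end{equation}
The Pauli principle gives $0\le Q\le1$ for every $n$, hence $0\le F_\delta\le1$.

The matrix $v(\theta)$ is a block of $\mathsf D+\mathsf C(e^{-i\theta}-\mathsf A)^{-1}\mathsf B$. By (\ref{step}), $F_\delta(\delta\omega)$ converges pointwise to the emission spectrum
\begin{equation}
F(\omega)=4V_m(Z-i\omega)^{-1}V^T\bar V(Z^\dag+i\omega)^{-1}V_m^\dag,\qquad 0\le F\le1,
\label{F}
\end{equation}
where $V_m$ consists of the first $m$ rows of $V$. The mean count per unit time is $\delta^{-1}\sum_k\|v_k\|^2$, in the Hilbert-Schmidt norm. It tends to $I$. As a Riemann sum it also tends to $4\int_0^\infty\|V_me^{-Z\tau}V^T\|^2d\tau$, which equals $\int\mathrm{tr}F\,d\omega/2\pi$ by Parseval's identity. By Scheff\'e's lemma, $F_\delta(\delta\omega)$, set to zero for $|\omega|>\pi/\delta$, then converges to $F$ in $L^1$. The same follows for its ordered eigenvalues. Let $f_1(\omega)\ge\cdots\ge f_m(\omega)$ be the eigenvalues of $F(\omega)$, and define the eigenchannel rates
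\begin{equation}
I_j=\int f_j(\omega)\frac{d\omega}{2\pi},\qquad \sum_jI_j=I .
\end{equation}

We now derive the three inequalities at fixed $\delta$. We take $z>0$, that is $\xi<1$.

The first inequality removes pairing. Let $R_{ij}=\av{d_id_j}$ and $\nu=\sum_id_i^\dag d_i$, so that $z^\nu=\prod_i(1-\xi d_i^\dag d_i)$. Expand the product and apply Wick's theorem to each term. The result is the expansion in principal sub-Pfaffians of
\begin{equation}
\av{z^\nu}=\pm\mathrm{Pf}\left[\begin{pmatrix}0&1\\-1&0\end{pmatrix}-\xi\begin{pmatrix}R^\dag&Q^T\\-Q&R\end{pmatrix}\right].
\end{equation}
Squaring and taking a Schur complement gives
\begin{equation}
\av{z^\nu}^2=\det(1-\xi Q^T)\,\det\big[1-\xi Q+\xi^2R(1-\xi Q^T)^{-1}R^\dag\big].
\end{equation}
The last term in the bracket is positive semidefinite, and $\av{z^\nu}>0$. Therefore
\begin{equation}
\av{z^\nu}\ge D_n(1-\xi F_\delta),
\label{one}
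\end{equation}
with equality when $R=0$.

The second inequality removes interference between channels. Let $g(\theta)$ be a bounded, uniformly positive $m\times m$ matrix function with eigenvalues $g_1(\theta)\ge\cdots\ge g_m(\theta)$. We claim that
\begin{equation}
D_n(g)\ge\prod_{j=1}^mD_n(g_j).
\label{two}
\end{equation}
For $n=1$ this is a form of Fiedler's inequality \cite{fiedler}. To prove it for all $n$, fix $j<m$, and for $0\le s\le1$ set
\begin{equation}
\gamma_s=g_{j+1}+s(g_j-g_{j+1}),\qquad X_s=T_n(\min(g,\gamma_s)),\qquad Y_s=T_n(\gamma_s).
\end{equation}
The minimum is applied to each eigenvalue of $g(\theta)$. Then $X_s\le Y_s\otimes1_m$, so $X_s^{-1}\ge Y_s^{-1}\otimes1_m$. Moreover $\partial_sX_s=T_n((g_j-g_{j+1})P_j)$, where $P_j(\theta)$ projects on the first $j$ eigenvectors. This matrix is positive semidefinite, and its partial trace over the channels is $j\,\partial_sY_s$. Hence
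\begin{equation}
\partial_s\ln\det X_s=\mathrm{tr}\,X_s^{-1}\partial_sX_s\ge j\,\mathrm{tr}\,Y_s^{-1}\partial_sY_s=j\,\partial_s\ln\det Y_s .
\end{equation}
Integrate over $s$ and sum over $j$. The left side telescopes, because $\min(g,g_1)=g$ and $\min(g,g_m)=g_m1_m$. We obtain
\begin{equation}
\ln D_n(g)-m\ln D_n(g_m)\ge\sum_{j=1}^{m-1}j\,[\ln D_n(g_j)-\ln D_n(g_{j+1})],
\end{equation}
which is (\ref{two}).

The third inequality replaces a scalar spectrum by one filled band. Let $0\le f(\theta)\le1$ have mean $\mu$, and let $\chi$ be the indicator function of the arc $|\theta|\le\pi\mu$. We claim that
\begin{equation}
D_n(1-\xi f)\ge D_n(1-\xi\chi).
\label{three}
\end{equation}
A related result is the recent theorem of Abreu and Speckbacher \cite{abreu} that an interval maximises the largest eigenvalue of a time-frequency concentration operator. We need the whole determinant. Our argument combines two classical tools: subordination of analytic functions, and the polynomial model of a nilpotent contraction, used for example in \cite{haagerup}.

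The cases $\mu=0,1$ are trivial, so let $0<\mu<1$. With $\hat f_k$ the Fourier coefficients of $f$, put $\Phi_f(\zeta)=\mu+2\sum_{k\ge1}\hat f_k\zeta^k$. Its real part is the Poisson integral of $f$, so $\Phi_f$ maps the unit disc into the strip $0<\mathrm{Re}\,\Phi<1$. The function
\begin{equation}
\Phi_\chi(\zeta)=\mu+\frac1{\pi i}\ln\frac{1-e^{-i\pi\mu}\zeta}{1-e^{i\pi\mu}\zeta}
\end{equation}
maps the disc conformally onto this strip. Thus $\Phi_f=\Phi_\chi\circ b$, where $b$ is analytic, $|b|<1$ and $b(0)=0$. The matrix $S=T_n(b)$ is strictly lower triangular and has $\|S\|\le1$. Truncation to lower triangular Toeplitz matrices preserves products of power series, so $T_n(f)$ is the Hermitian part of $\Phi_\chi(S)$:
\begin{equation}
T_n(f)=\mu+\sum_{k\ge1}\hat\chi_k\,(S^k+S^{\dag k}).
\label{TS}
\end{equation}
Let $\Delta=(1-SS^\dag)^{1/2}$. To a vector $x\in\mathbb C^n$ assign the vector polynomial
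\begin{equation}
q(\theta)=\sum_{k=0}^{n-1}e^{ik\theta}\Delta S^{\dag k}x .
\end{equation}
Since $S^n=0$, for $j\ge0$ we have the telescoping sum
\begin{equation}
\int e^{-ij\theta}\|q\|^2\frac{d\theta}{2\pi}=\sum_{k\ge0}x^\dag S^k(1-SS^\dag)S^{\dag k}S^{\dag j}x=x^\dag S^{\dag j}x .
\label{model}
\end{equation}
Let $u$ be the basis vector with index $0$. Equations (\ref{TS}) and (\ref{model}) give
\begin{equation}
x^\dag T_n(1-\xi f)x=\int(1-\xi\chi)\|q\|^2\frac{d\theta}{2\pi}\ge\int(1-\xi\chi)|u^\dag q|^2\frac{d\theta}{2\pi}.
\end{equation}
The right side equals $\tilde x^\dag T_n(1-\xi\chi)\tilde x$, where $\tilde x$ lists the coefficients of the scalar polynomial $u^\dag q$. Since $S^\dag u=0$, we have $\Delta u=u$ and therefore $\tilde x_0=x_0$. For a positive scalar $g$, the minimum of $x^\dag T_n(g)x$ under the constraint $x_0=1$ is $D_n(g)/D_{n-1}(g)$. It follows that
\begin{equation}
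\frac{D_n(1-\xi f)}{D_{n-1}(1-\xi f)}\ge\frac{D_n(1-\xi\chi)}{D_{n-1}(1-\xi\chi)} .
\end{equation}
Multiplying these inequalities for the sizes $1,\ldots,n$ proves (\ref{three}).

We apply (\ref{two}) to $g=1-\xi F_\delta$ and (\ref{three}) to each eigenvalue of $F_\delta$. Then we let $\delta\to0$ with $n\delta=t$. By the $L^1$ convergence, $Q_{rr'}=\delta[K((r-r')\delta)+o(1)]$ uniformly, where
\begin{equation}
K(\tau)=\int F(\omega)e^{-i\omega\tau}\frac{d\omega}{2\pi}.
\end{equation}
The terms in the expansion of $D_n(1-\xi F_\delta)$ in principal minors are Riemann sums, dominated by Hadamard's bound. The limit is thus $\det(1-\xi\mathcal K_t)$, where $\mathcal K_t$ is the operator on $L^2([0,t],\mathbb C^m)$ with kernel $K(\tau-\tau')$. The $j$th arc has $\mu=\delta[I_j+o(1)]$, and its determinant tends to $E(z,I_jt)$ in the same way. Finally, Fischer's inequality for the positive operator $1-\xi\mathcal S_{s+s'}$ gives $E(z,s)E(z,s')\ge E(z,s+s')$. Including $z=0$ by continuity, we arrive at
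\begin{equation}
G(z,t)\ \ge\ \det(1-\xi\mathcal K_t)\ \ge\ \prod_{j=1}^mE(z,I_jt)\ \ge\ E(z,It)
\label{main}
\end{equation}
for all $z\ge0$ and $t\ge0$. This chain of inequalities is our main result. It holds for every system (\ref{quadratic}) and every set of monitored jumps.

At $z=0$, equations (\ref{idle}) and (\ref{main}) give $\av{(I\tau-s)_+}\ge\int(x-s)_+\,p(x)\,dx$ for all $s\ge0$, and the two means are equal. A convex function is an affine function plus a positive superposition of the functions $(x-s)_+$. Hence
\begin{equation}
\int_0^\infty\psi(I\tau)\,w(\tau)\,d\tau\ \ge\ \int_0^\infty\psi(s)\,p(s)\,ds\qquad\text{for every convex }\psi,
\label{convex}
\end{equation}
and in particular $\CV^2\ge\vg$. Expanding (\ref{main}) to second order at $z=1$ also shows that $\mathrm{Var}\,\nu_t$ is at least the GUE number variance at length $It$. The logarithmic growth of this variance found in \cite{meier} is therefore the slowest possible in the class (\ref{quadratic}).

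A finite system cannot reach the limit. We now show that
\begin{equation}
\CV^2\ge\vg+e^{-C\sqrt M}
\label{finite}
\end{equation}
with an absolute constant $C$. The idea is that near equality forces $\mathrm{tr}F$ to be close to a step function, whereas $\mathrm{tr}F$ is rational of degree at most $4M$. All constants in the $O(\cdot)$ terms below are absolute.

Choose the unit of time so that $I=1/\pi$. Then $\varphi=\mathrm{tr}F$ has integral $2$, and $E(t/\pi)$ is the determinant $\det(1-\mathcal K_t)$ for the scalar spectrum $1_{[-1,1]}$. Suppose that
\begin{equation}
\Pi(t)\le E(t/\pi)+t^5
\label{suppose}
\end{equation}
for some $t>0$ below a sufficiently small absolute constant. Let $\mathsf e_k$ be the elementary symmetric functions of the eigenvalues of $\mathcal K_t$, which lie in $[0,1]$. The Bonferroni inequalities and $3\mathsf e_3\le\mathsf e_1\mathsf e_2$ give
\begin{equation}
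1-\mathsf e_1+\mathsf e_2(1-\mathsf e_1/3)\le\det(1-\mathcal K_t)\le1-\mathsf e_1+\mathsf e_2 .
\label{bonf}
\end{equation}
Here $\mathsf e_1=t/\pi$. From $2\mathsf e_2=(\mathrm{tr}\,\mathcal K_t)^2-\mathrm{tr}\,\mathcal K_t^2$ we find
\begin{equation}
\mathsf e_2=\frac{t^2}{8\pi^2}\iint\big[\varphi\varphi'-(1-k)\,\mathrm{tr}FF'\big]d\omega\,d\omega',\qquad
k=1-\frac{\sin^2(xt/2)}{(xt/2)^2},
\label{e2}
\end{equation}
where $x=\omega-\omega'$ and a prime denotes evaluation at $\omega'$. For the spectrum $1_{[-1,1]}$, the bound $k\le x^2t^2/12$ gives $\mathsf e_2\le t^4/36\pi^2$. By (\ref{main}), (\ref{suppose}) and (\ref{bonf}), our system then has $\mathsf e_2\le t^4[1+O(t)]/36\pi^2$.

Write $\ell=\int f_1\,d\omega\le2$. Since $\mathrm{tr}FF'\le\sum_jf_jf_j'$, the integrand in (\ref{e2}) is at least $\varphi\varphi'-\sum_jf_jf_j'+kf_1f_1'$. Also $\sum_j(\int f_j)^2\le2\ell$. Therefore
\begin{equation}
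2(2-\ell)+\iint kf_1f_1'\,d\omega\,d\omega'\le\frac{2t^2}{9}[1+O(t)].
\end{equation}
In particular $\ell=2-O(t^2)$. For small $t$, Taylor expansion at $|x|\le3$ and the bound $k(x)\ge k(3)$ at $|x|\ge3$ give $k\ge(t^2/12)[1-O(t^2)]\min(x^2,9)$. Hence
\begin{equation}
\iint\min(x^2,9)f_1f_1'\,d\omega\,d\omega'\le\frac83+O(t).
\label{spread}
\end{equation}

Define $\omega(y)$ for $0<y<\ell$ by $\int_{-\infty}^{\omega(y)}f_1=y$. Because $f_1\le1$, the function $\vartheta(y)=\omega(y)-y$ is nondecreasing. Thus $|x|=|y-y'|+|\vartheta-\vartheta'|$, and
\begin{equation}
\min(x^2,9)\ge(y-y')^2+\min(|\vartheta-\vartheta'|,1)^2 .
\end{equation}
The first term integrates over $y,y'$ to $\ell^4/6=8/3-O(t^2)$. By (\ref{spread}), the second term integrates to $O(t)$. Put $y_0=t^{1/4}$ and keep only the region $y<y_0$, $y'>\ell-y_0$. This gives $\vartheta(\ell-y_0)-\vartheta(y_0)=O(t^{1/4})$. The interval $\Omega=[\omega(y_0),\omega(\ell-y_0)]$ therefore has length $2+O(t^{1/4})$, and the integral of $f_1$ over it is $2-O(t^{1/4})$. We conclude that
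\begin{equation}
\int|\varphi-1_\Omega|\,d\omega\le\epsilon,\qquad\epsilon=C_0t^{1/4},
\label{close}
\end{equation}
with an absolute constant $C_0$.

The last step adapts an argument of Newman \cite{newman}. Shift the right endpoint of $\Omega$ to zero, and write $a=\sqrt\epsilon=e^{-\Lambda}$, where $\Lambda\ge1$ for small $t$. For every complex $\lambda\ne0$,
\begin{equation}
\int_0^\infty\left|\ln\left|\frac{x+\lambda}{x-\lambda}\right|\right|\frac{dx}x\le\int_0^\infty\ln\left|\frac{x+|\lambda|}{x-|\lambda|}\right|\frac{dx}x=\frac{\pi^2}2 .
\end{equation}
By (\ref{F}), the rational function $\varphi+a$ has at most $8M$ zeros and poles in total. Hence
\begin{equation}
\int_a^1\ln[\varphi(-x)+a]\frac{dx}x-\int_a^1\ln[\varphi(x)+a]\frac{dx}x\le4\pi^2M .
\label{newman}
\end{equation}
By (\ref{close}), $\varphi(-x)\ge1/2$ on $[a,1]$ outside a set of length at most $2\epsilon$. The first integral is therefore at least $-\Lambda\ln2-2a\Lambda\ge-\Lambda(1+\ln2)$. By Jensen's inequality and (\ref{close}), the second is at most $\Lambda\ln(a+\epsilon/a\Lambda)\le\Lambda(\ln2-\Lambda)$. So (\ref{newman}) forces $\Lambda\le2\pi\sqrt M+3$.

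It follows that (\ref{suppose}) fails at $t=e^{-C_1\sqrt M}$ if the absolute constant $C_1$ is large enough. The difference $\Pi-E(\cdot/\pi)$ is nonnegative by (\ref{main}). Both terms have slope in $[-1/\pi,0]$, so the difference has Lipschitz constant $1/\pi$. Since it exceeds $t^5$ at this $t$, its integral exceeds $\pi t^{10}/2$. Equation (\ref{idle}) now gives (\ref{finite}) with $C=10C_1$.

Let us now construct model systems that approach the bounds. Rectangular transmission windows and their approximation by chains are familiar in quantum transport \cite{whitney,meier}. We use instead the two-branch all-pass structure of classical filter theory, for which the spectrum can be prescribed explicitly. Consider
\begin{equation}
H=\sum_{kl}\mathfrak h_{kl}a_k^\dag a_l,\qquad A_1=\sum_ky_ka_k,\qquad A_2=\sum_kx_ka_k^\dag,
\label{example}
\end{equation}
with real vectors $x,y$, and monitor only the loss $A_1$. In the basis $(a,a^\dag)$ we have $Z=Z_0\oplus\bar Z_0$, and
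\begin{equation}
Z_0=i\mathfrak h+xx^T+yy^T,\qquad F(\omega)=|2y^T(Z_0-i\omega)^{-1}x|^2 .
\end{equation}
The outgoing operators $e_1'$ contain only incoming $e_1$ and $e_2^\dag$. Hence $R=0$ and $G(z,t)=\det(1-\xi\mathcal K_t)$.

Take any real rational function $r=r_1/r_2$, with coprime real polynomials of degrees $\deg r_1=M>\deg r_2$. The polynomial $r_1+ir_2$ has $M$ zeros, none of them real. Assign one mode to each zero. Zeros in the lower half-plane form the branch $+$ and are denoted by $\lambda_k$. Zeros in the upper half-plane form the branch $-$, and for them $\lambda_k$ denotes the complex conjugate. Write $\lambda_k=\omega_k-i\kappa_k$, so that $\kappa_k>0$. Within each branch choose
\begin{equation}
\mathfrak h_{kl}=\omega_k\delta_{kl}+i\sqrt{\kappa_k\kappa_l}\,\mathrm{sgn}(l-k),
\end{equation}
with no hopping between the branches. Let $x_\pm$ have the components $\sqrt{\kappa_k}$ on the branch $\pm$ and zero elsewhere, and set
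\begin{equation}
x=\frac{x_++x_-}{\sqrt2},\qquad y=\frac{x_+-x_-}{\sqrt2}.
\end{equation}
On each branch, $Z_0$ is lower triangular with diagonal entries $i\lambda_k$, so all modes are damped. On the branch $\pm$, the matrix $Z_0-2x_\pm x_\pm^T$ is upper triangular with diagonal entries $i\bar\lambda_k$. The determinant formula for a rank-one perturbation gives
\begin{equation}
1-2x_\pm^T(Z_0-i\omega)^{-1}x_\pm=\prod_{k\in\pm}\frac{\omega-\bar\lambda_k}{\omega-\lambda_k}\equiv B_\pm(\omega).
\end{equation}
For real $\omega$ we have $|B_\pm|=1$ and $B_+/B_-=(r_1-ir_2)/(r_1+ir_2)$. Therefore
\begin{equation}
F(\omega)=\frac14|B_+-B_-|^2=\frac1{1+r(\omega)^2}.
\end{equation}
The choice $r=\omega$ is the half-filled single level of \cite{kosov}. With only the loss monitored, its waiting time is a sum of two independent exponential times of equal mean, and $\CV^2=1/2$.

For $M=2L+1$ we choose a product of Newman's type \cite{newman},
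\begin{equation}
r(\omega)=\prod_{k=-L}^L\frac{\omega-\tanh(k/\sqrt L)}{1-\omega\tanh(k/\sqrt L)} .
\end{equation}
It has a pole at infinity and satisfies $r(1/\omega)=1/r(\omega)$. At $\omega=\tanh s$ the $k$th factor is $\tanh(s-k/\sqrt L)$. For $|s|\le\sqrt L$, at least $\sqrt L-2$ of the factors with $k\ne0$ have modulus at most $\tanh1$. The remaining part of $[-1,1]$ has length at most $4e^{-2\sqrt L}$, and there $|r/\omega|\le1$. Substituting $\omega\to1/\omega$ for $|\omega|>1$, we obtain
\begin{equation}
\epsilon_M\equiv\int|F-1_{[-1,1]}|\,d\omega\le2\int_{-1}^1\frac{r^2}{\omega^2}\,d\omega=O(e^{-c\sqrt M})
\end{equation}
for some $c>0$. The kernel of $\mathcal K_t$ thus converges uniformly to the sine kernel, and $G(z,t)\to E(z,t/\pi)$ for all $z$ and $t$. Independent copies with rescaled frequencies approach $\prod_jE(z,I_jt)$ for any prescribed rates. Both GUE bounds in (\ref{main}) are therefore sharp.

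To find the rate for $\CV^2$, differentiate the determinant along the segment between two trace-class operators $0\le\mathcal K,\mathcal K'\le1$. The adjugate of $1-\mathcal K$ has norm at most $e^{1-\mathrm{tr}\,\mathcal K}$, so
\begin{equation}
|\det(1-\mathcal K)-\det(1-\mathcal K')|\le\|\mathcal K-\mathcal K'\|_1\,e^{1-\min(\mathrm{tr}\,\mathcal K,\,\mathrm{tr}\,\mathcal K')} .
\end{equation}
For the spectra $F$ and $1_{[-1,1]}$ the trace norm is at most $t\epsilon_M/2\pi$, and $|I-1/\pi|\le\epsilon_M/2\pi$. Integration over $t$ in (\ref{idle}) gives $\CV^2=\vg+O(\epsilon_M)$. For even $M$ we add one separate mode with hidden loss. Together with (\ref{finite}) this proves that, for all sufficiently large $M$,
\begin{equation}
e^{-C\sqrt M}\ \le\ \inf\CV^2-\vg\ \le\ e^{-c\sqrt M},
\label{rate}
\end{equation}
with absolute constants $C,c>0$. The infimum runs over all systems (\ref{quadratic}) with $M$ modes and all sets of monitored jumps. We have not determined the optimal constant in the exponent.

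In conclusion, the GUE spacing distribution is the sharp lower bound, in convex order, for the stationary waiting time distributions of quadratic fermionic Lindblad dynamics. Pairing, interference between channels and hidden jumps cannot overcome it, and the smallest excess variance with $M$ modes is exponentially small in $\sqrt M$. The accuracy $\av\tau^2/\mathrm{Var}\,\tau$ of a single waiting time stays below $1/\vg\approx5.556$, although the dimension $2^M$ is arbitrarily large. The restriction (\ref{quadratic}) is essential. One particle that hops around a ring of six sites through equal-rate jumps $a_{k+1}^\dag a_k$, with one bond monitored, already has $\CV^2=1/6$. A measured violation of (\ref{convex}) thus excludes every time-independent KL model with a quadratic fermionic Hamiltonian and linear Lindblad operators, without any knowledge of its size, its unobserved channels or the detector efficiency.

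\end{document}
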